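\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZS}{\mathcal{Z}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\title[A short proof for factors of product spectral measures]{A short proof of the factor theorem for product spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{42C99}
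\keywords{Spectral measures, product measures, complementary pairs}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Kolountzakis, Lai, Lai and Li: if $\mu\times\nu$ is spectral and the Fourier zeros of $\mu$ lie in a subgroup $\Gamma$, then $\mu\times\nu$ has a spectrum with all first coordinates in $\Gamma$, and both factors are spectral when the zeros are exactly $\Gamma\setminus\{0\}$. The new spectrum is written down in one step, and its completeness is read from one orthogonal expansion. We also shorten the proof of their theorem on the unions of intervals $A+[0,1]$ with $A\oplus B=\{0,1,\dots,N-1\}$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Spectral sets and spectral measures.}
Write $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$ and $E(\Lambda)=\{e_\lambda:\lambda\in\Lambda\}$. A nonzero finite positive Borel measure $\mu$ on $\R^d$ is \emph{spectral} if $L^2(\mu)$ has an orthogonal basis of the form $E(\Lambda)$, and $\Lambda$ is then a \emph{spectrum} of $\mu$. A set $\Omega$ is spectral if $\mathcal L|_\Omega$, the restriction of Lebesgue measure to $\Omega$, is spectral.

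Fuglede \cite{Fuglede} conjectured that the spectral sets are the translational tiles. Counterexamples were found in dimensions three and higher \cite{Tao,KM}, and a recent preprint of Zhang \cite{Zhang} gives planar ones. Spectral measures can also be singular and without atoms, as Jorgensen and Pedersen \cite{JP98} discovered.

\subsection{The product problem.}
A product of spectra is a spectrum of the product measure. The question is whether one can go back.

\begin{problem}\label{problem}
For which $\mu$ does the spectrality of $\mu\times\nu$ force $\mu$ and $\nu$ to be spectral?
\end{problem}

When both factors are sets, the answer is positive if the first is an interval (Greenfeld and Lev \cite{GL16}), a union of two intervals (Kolountzakis \cite{K16}) or a convex polygon (Greenfeld and Lev \cite{GL20}). Some hypothesis is needed, by a counterexample of Somlai \cite{Somlai}. Kolountzakis, Lai, Lai and Li \cite{KLLL} treated general measures under a condition on the zero set
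\[
\ZS(\ft\mu)=\{\xi:\ft\mu(\xi)=0\},\qquad \ft\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x).
\]

\subsection{Main results.}
Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Theorem 1.2]{KLLL}}]\label{main}
Let $\mu$ on $\R^n$ and $\nu$ on $\R^m$ be nonzero finite positive Borel measures whose product $\rho=\mu\times\nu$ is spectral. Let $\Gamma$ be any additive subgroup of $\R^n$ containing $\ZS(\ft\mu)$.
\begin{enumerate}
\item Some spectrum of $\rho$ is contained in $\Gamma\times\R^m$.
\item If $\Gamma=\ZS(\ft\mu)\cup\{0\}$, then $\Gamma$ is a spectrum of $\mu$, and $\nu$ is spectral.
\end{enumerate}
\end{theorem}

Two earlier proofs are known to us. The one in \cite{KLLL} uses a packing lemma from \cite{GL16} to move the cosets of $\Gamma$ into place one at a time. It then passes to the limit, by a tail estimate and the Jorgensen--Pedersen criterion, which characterizes spectra through the sums $\sum_\lambda|\ft\rho(\xi+\lambda)|^2$. Zhou \cite[Theorem 1.3]{Zhou} reproved part (2), and described all spectra of $\rho$ in that case. That proof applies the same criterion, takes suprema of partial sums over blocks of the spectrum, and analyses the equality case in a chain of Bessel inequalities.

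The proof below gives both parts from the definition of an orthonormal basis. It has no iteration, no inequality and no criterion for spectra. We subtract from the first coordinate of each frequency a representative of its coset. To see that the new exponentials span an old one, we shift the old one in the \emph{opposite} direction, expand it in the old basis, and shift back. Zhou's description of the spectra comes out as well (Remark \ref{rem:zhou}).

The idea of sliding one part of a spectrum is due to Iosevich and Pedersen \cite[Lemma 3.3]{IP}, who used it for the cube after Perron's work on cube tilings. It was carried to products in \cite{GL16,KLLL}. As we recall it, the argument in \cite{IP} also uses orthogonal expansions, and we claim neither idea as new. Our contribution is a form of the lemma, Proposition \ref{slide}, in which any number of parts move at once. The passage from (1) to (2) is the argument of \cite[Lemma 2]{JP99} and \cite[Lemma 5.5]{GL16}.

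As in \cite{KLLL}, applying part (2) to one interval at a time gives the following.

\begin{corollary}
If $\mathcal L|_{[0,1]^d}\times\nu$ is spectral, then so is $\nu$.
\end{corollary}

Two sets $A,B$ of nonnegative integers form a \emph{complementary pair} for $N>1$ if the map $(x,y)\mapsto x+y$ is a bijection from $A\times B$ onto $\{0,1,\dots,N-1\}$. The second theorem of \cite{KLLL} concerns such pairs.

\begin{theorem}[{\cite[Theorem 1.5]{KLLL}}]\label{pairs}
Let $(A,B)$ be a complementary pair for $N$, and let $\nu$ be a nonzero finite positive Borel measure on $\R^m$. If $\mathcal L|_{A+[0,1]}\times\nu$ is spectral, then so is $\nu$.
\end{theorem}

The converse holds because $A+[0,1]$ is a spectral set \cite{PW}. The proof in \cite{KLLL} builds a spectrum of the auxiliary measure $\mathcal L|_{[0,N]}\times\nu$ by means of a completeness lemma for convolutions, and then applies Theorem \ref{main} a second time. We obtain a spectrum of $\nu$ directly, by adding $|B|$ instances of Parseval's identity. This is a discrete analogue of the cut-and-project argument for sets in \cite[Theorem 2]{K16} and \cite[Section 4]{GL20}. Like \cite{KLLL}, we use Long's classification of complementary pairs \cite{Long}. It is the only outside result in our proofs, and Theorem \ref{main} does not need it.

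\subsection{Notation and organization.}
Multiplying a measure by a positive constant does not change its spectra, so from now on $\mu$ and $\nu$ are probability measures. Every exponential is then a unit vector. Points of $\R^n\times\R^m$ are written $\lambda=(a,b)$ and $\lambda'=(a',b')$. We put $(f\otimes g)(x,y)=f(x)g(y)$, so that $e_{(a,b)}=e_a\otimes e_b$. For $f\in L^2(\mu)$ and $g\in L^2(\nu)$,
\begin{equation}\label{product}
\inner{f\otimes g}{e_{(a,b)}}_\rho=\inner{f}{e_a}_\mu\,\inner{g}{e_b}_\nu,
\qquad
\inner{e_{a'}}{e_a}_\mu=\ft\mu(a-a').
\end{equation}
In particular, if $\Lambda$ is a spectrum of $\rho$ and $\lambda\ne\lambda'$ are points of $\Lambda$, then
\begin{equation}\label{forced}
\ft\mu(a-a')\ne0\quad\Longrightarrow\quad e_b\perp e_{b'}\ \text{ in }L^2(\nu).
\end{equation}

Sections \ref{sec2} and \ref{sec3} contain the proofs of Theorems \ref{main} and \ref{pairs}. Section \ref{sec4} has three examples.

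\section{The proof of Theorem \ref{main}}\label{sec2}

\subsection{Setup of the proof.}
Parts of a spectrum whose second coordinates are orthogonal can be moved independently in the first coordinate.

\begin{proposition}\label{slide}
Let $\Lambda$ be a spectrum of $\rho$, and let $s:\Lambda\to\R^n\times\{0\}$ satisfy
\begin{equation}\label{hyp}
s(\lambda)\ne s(\lambda')\quad\Longrightarrow\quad e_b\perp e_{b'}\ \text{ in }L^2(\nu).
\end{equation}
Then $\Lambda^*=\{\lambda-s(\lambda):\lambda\in\Lambda\}$ is a spectrum of $\rho$.
\end{proposition}

\begin{proof}
Let $\lambda\ne\lambda'$ be points of $\Lambda$. If $s(\lambda)=s(\lambda')$, then $e_{\lambda-s(\lambda)}\perp e_{\lambda'-s(\lambda')}$ because the difference of the frequencies has not changed. Otherwise the same holds by \eqref{hyp} and \eqref{product}. So $E(\Lambda^*)$ is orthonormal.

Now fix $\lambda\in\Lambda$, put $\sigma=s(\lambda)$, and expand $e_{\lambda+\sigma}$ in the basis $E(\Lambda)$. The second coordinate of $\lambda+\sigma$ is still $b$, so by \eqref{hyp} and \eqref{product} only those $\lambda'$ with $s(\lambda')=\sigma$ occur:
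\[
e_{\lambda+\sigma}=\sum_{\lambda':\,s(\lambda')=\sigma}c_{\lambda'}\,e_{\lambda'}\quad\text{in }L^2(\rho).
\]
Multiplication by $e_{-\sigma}$ is an isometry of $L^2(\rho)$, and it turns this into
\[
e_{\lambda}=\sum_{\lambda':\,s(\lambda')=\sigma}c_{\lambda'}\,e_{\lambda'-s(\lambda')}.
\]
Thus the closed span of $E(\Lambda^*)$ contains the basis $E(\Lambda)$.
\end{proof}

\subsection{Completion of the proof.}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $\Lambda$ be a spectrum of $\rho$. Choose a representative of each coset of $\Gamma$, let $r(a)$ be the representative of $a+\Gamma$, and set $s(a,b)=(r(a),0)$. If $s(\lambda)\ne s(\lambda')$, then $a-a'\notin\Gamma$, so $\ft\mu(a-a')\ne0$, and \eqref{forced} gives \eqref{hyp}. Hence
\[
\Lambda^*=\{(a-r(a),b):(a,b)\in\Lambda\}\subset\Gamma\times\R^m
\]
is a spectrum of $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
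Take a spectrum $\Lambda^*\subset\Gamma\times\R^m$ from part (1).

Since $\ft\mu$ vanishes on $\Gamma\setminus\{0\}$, the system $E(\Gamma)$ is orthonormal in $L^2(\mu)$. If $f\perp E(\Gamma)$, then $f\otimes1\perp E(\Lambda^*)$ by \eqref{product}, so $f=0$. Thus $\Gamma$ is a spectrum of $\mu$.

Let $S=\{b:(0,b)\in\Lambda^*\}$. By \eqref{forced}, $E(S)$ is orthonormal in $L^2(\nu)$. If $g\perp E(S)$, then for every $(a,b)\in\Lambda^*$,
\[
\inner{1\otimes g}{e_{(a,b)}}_\rho=\ft\mu(a)\,\inner{g}{e_b}_\nu=0,
\]
as the first factor vanishes when $a\ne0$ and the second when $a=0$. So $g=0$, and $S$ is a spectrum of $\nu$.
\end{proof}

The theorem is now proved. The next remark is not used later.

\begin{remark}\label{rem:zhou}
In the setting of part (2), we recover the description of an arbitrary spectrum $\Lambda$ of $\rho$ in \cite[Theorem 1.3]{Zhou}. The set $S$ is the union of the fibres $\{b:(c,b)\in\Lambda\}$ over the coset representatives $c$, and these fibres are disjoint by \eqref{forced}. So this disjoint union is a spectrum of $\nu$ for \emph{every} choice of representatives. Also, the first coordinates of $\Lambda$ fill whole cosets. For suppose $(a,b)\in\Lambda$ and $u\in a+\Gamma$ is not such a coordinate. Then $e_{(u,b)}$ is orthogonal to each $e_{(a',b')}\in E(\Lambda)$, through the first factor if $a'\in a+\Gamma$ and through the second otherwise. This is impossible.
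\end{remark}

\section{The proof of Theorem \ref{pairs}}\label{sec3}

Here a single fibre of the spectrum may be too small (Example \ref{ex2}), so we use the fibres over a finite set $T$.

\begin{lemma}\label{window}
Let $\Gamma$ be a subgroup of $\R^n$, and let $\Lambda\subset\Gamma\times\R^m$ be a spectrum of $\rho$. Suppose that $T\subset\Gamma$ is finite, that $\ft\mu$ has no zero in $T-T$, and that
\begin{equation}\label{small}
\sum_{\gamma\in\Gamma\setminus\{0\}}|\ft\mu(\gamma)|^2<|T|.
\end{equation}
Then $S=\{b:(a,b)\in\Lambda\text{ for some }a\in T\}$ is a spectrum of $\nu$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$ let $\Lambda(\gamma)=\{(a,b)\in\Lambda:a\in T+\gamma\}$. By \eqref{forced}, the functions $e_b$, indexed by $(a,b)\in\Lambda(\gamma)$, are orthonormal in $L^2(\nu)$. In particular $E(S)$ is orthonormal.

Let $g\perp E(S)$. Add Parseval's identities for the functions $e_t\otimes g$, $t\in T$, and group the terms by the value of $\gamma=a-t$:
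\begin{align*}
|T|\,\|g\|^2
&=\sum_{t\in T}\ \sum_{(a,b)\in\Lambda}|\ft\mu(a-t)|^2\,|\inner{g}{e_b}_\nu|^2\\
&=\sum_{\gamma\in\Gamma}|\ft\mu(\gamma)|^2\sum_{(a,b)\in\Lambda(\gamma)}|\inner{g}{e_b}_\nu|^2.
\end{align*}
The inner sum is $0$ for $\gamma=0$, and is at most $\|g\|^2$ for every other $\gamma$ by Bessel's inequality. So \eqref{small} forces $g=0$.
\end{proof}

To find $T$ we use Long's theorem \cite{Long} (see also \cite[Corollary 2.6]{GaL}). Write $\N_q=\{0,1,\dots,q-1\}$. The theorem says that for a complementary pair $(A,B)$ for $N$, there are integers $n_1,\dots,n_k\ge2$ with product $N$ and a set $J\subset\{1,\dots,k\}$ such that
\begin{equation}\label{long}
B=\bigoplus_{j\in J}M_{j-1}\N_{n_j},\qquad A=\bigoplus_{j\notin J}M_{j-1}\N_{n_j},
\end{equation}
where $M_0=1$, $M_j=n_1\cdots n_j$, and an empty sum is $\{0\}$.

\begin{proof}[Proof of Theorem \ref{pairs}]
Let $\Omega=A+[0,1]$, $\mu=|A|^{-1}\mathcal L|_\Omega$, $\Gamma=\frac1N\Z$ and $P(\xi)=\sum_{y\in B}e^{-2\pi iy\xi}$. The translates of $\Omega$ by $B$ tile $[0,N]$, so
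\[
|A|\,\ft\mu(\xi)\,P(\xi)=\int_0^Ne^{-2\pi i\xi x}\,dx.
\]
The right side vanishes exactly on $\Gamma\setminus\{0\}$, and its zeros are simple. Hence $\ZS(\ft\mu)\subset\Gamma$, and the smooth functions $\ft\mu$ and $P$ have no common zero. By Theorem \ref{main} (1), $\mu\times\nu$ has a spectrum in $\Gamma\times\R^m$.

Let $T\subset\Gamma$ consist of the numbers $\sum_{j\in J}d_j/M_j$ with $d_j\in\N_{n_j}$. This is the usual spectrum of $B$ \cite{GaL}, and we check what we need. Let $t,t'$ come from different choices of digits, and let $j$ be the largest index with $d_j\ne d_j'$. Then $M_{j-1}(t-t')\in(d_j-d_j')/n_j+\Z$. By \eqref{long}, $P$ has the factor $\sum_{l\in\N_{n_j}}e^{-2\pi ilM_{j-1}\xi}$, which vanishes at $\xi=t-t'$. It follows that $t\ne t'$ and $\ft\mu(t-t')\ne0$. Thus $|T|=|B|$, and $\ft\mu$ has no zero in $T-T$.

Finally, Parseval's identity for the indicator of $\Omega$ in $L^2[0,N]$ gives
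\begin{equation}\label{mass}
\sum_{\gamma\in\Gamma}|\ft\mu(\gamma)|^2=\frac{N\,|\Omega|}{|A|^2}=\frac N{|A|}.
\end{equation}
Since $N/|A|=|B|=|T|$ and $\ft\mu(0)=1$, condition \eqref{small} holds. Lemma \ref{window} shows that $\nu$ is spectral.
\end{proof}

\section{Examples}\label{sec4}

In the first example infinitely many cosets have to move.

\begin{example}
Let $\mu=\nu=\mathcal L|_{[0,1]}$, and take distinct numbers $\theta_k\in[0,1)$, $k\in\Z$. Proposition \ref{slide}, applied to $\Z^2$ with $s(j,k)=(-\theta_k,0)$, shows that $\Lambda=\{(j+\theta_k,k):j,k\in\Z\}$ is a spectrum of $\rho$. Each fibre of $\Lambda$ has at most one point. With $\Gamma=\Z$ and $r(a)$ the fractional part of $a$, the proof of Theorem \ref{main} takes $\Lambda$ back to $\Z^2$ in a single step.
\end{example}

The second shows why Lemma \ref{window} needs several fibres.

\begin{example}\label{ex2}
Let $A=\{0,2\}$, $B=\{0,1\}$ and $\nu=\mathcal L|_{[0,1]}$. The set $A+[0,1]$ has the spectrum $U=\{0,\frac14\}+\Z$. Sliding the odd rows of $U\times\Z$ gives the spectrum
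\[
\bigl(U\times2\Z\bigr)\cup\bigl((U+\tfrac12)\times(2\Z+1)\bigr)\subset\tfrac14\Z\times\R
\]
of the product. Its nonempty fibres are $2\Z$ and $2\Z+1$, and neither is a spectrum of $\nu$. The two fibres over $T=\{0,\frac12\}$ together give $\Z$.
\end{example}

The lemma also applies to some sets that do not tile an interval.

\begin{example}
The set $A=\{0,3\}\oplus\{0,4\}$ belongs to no complementary pair, since $B$ would contain $0$ and $1$, and $3+1=4+0$. Let $\mu=\frac14\mathcal L|_{A+[0,1]}$ and $\Gamma=\frac1{24}\Z$. The zeros of $\ft\mu$ are the numbers $k/24$ with $k\equiv4\pmod8$, or $k\equiv3\pmod6$, or $k$ a nonzero multiple of $24$. None is a difference of two points of
\[
T=\tfrac1{24}\{0,6,8,14,16,22\}.
\]
As in \eqref{mass}, Parseval's identity on $[0,24]$ gives $\sum_{\gamma\in\Gamma}|\ft\mu(\gamma)|^2=6=|T|$. By Theorem \ref{main} (1) and Lemma \ref{window}, $\nu$ is spectral whenever $\mu\times\nu$ is.
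\end{example}

\end{document}
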